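# Network synchronization with overmodulated periodic coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that sinusoidal coupling raises the upper bound of the stable region of networked chaotic oscillators, while the lower bound hardly moves. We prove that both bounds can be pushed out arbitrarily far when the modulation is fast and its amplitude may exceed its mean. For the standard $x$-coupled Rössler oscillator, the stable region can be made to contain any interval $[\sigma_1,\sigma_2]\subset(0,\infty)$ of mean coupling strengths $\sigma$, and near threshold the master stability function converges to $-\sigma/2$. Every connected network can therefore be locally synchronized at any positive mean coupling, without state feedback. The proof treats the full chaotic variational equation and gives a criterion for oscillators of any dimension. If the links are activated in turn, the required frequency and amplitude are polynomial in the network size. For the nonnegative sinusoid studied previously, we derive the strong-coupling asymptotics and show that the upper bound is finite at every frequency.

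## I. Introduction

Whether a network of chaotic oscillators can synchronize depends on both the nodal dynamics and the network structure. The master stability function (MSF) separates the two: the coupling strength times each nonzero Laplacian eigenvalue must lie in a stable region fixed by the oscillator [1]. For many oscillators this region is a bounded interval $(\sigma_l,\sigma_u)$. Weak coupling then fails, and so does every network whose eigenratio exceeds the synchronizability $\beta=\sigma_u/\sigma_l$ [2,3].

Time-dependent coupling can relax these restrictions. Fast switching of a bounded coupling only reproduces the time-averaged network [4,5], so attention has centered on moderate speeds. Chen *et al.* found numerically that on-off coupling can remove the upper bound [6], and Schröder *et al.* obtained the same effect by uncoupling the oscillators in part of the state space [7]. Jeter *et al.* recently gave an analytical theory of the favorable switching periods [8]. For the Rössler oscillator, their theory neglects the $z$ perturbation and replaces the chaotic Jacobian by a constant $2\times2$ matrix.

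Li *et al.* studied the coupling $\varepsilon_0(1+\sin\omega t)$ [9]. In their simulations of Rössler oscillators, $\beta$ rises from $24.3$ for static coupling to $94.58$ at $\omega=1.27$, and is reported to diverge near $\omega=0.66$. The optimal frequency falls roughly as $\sigma^{-1/2}$. The lower bound stays near $0.19$.

The lower bound has been reduced by other means. Zhang and Strogatz designed temporal networks that outperform the optimal static ones [10]. Nazerian *et al.* adjusted the coupling according to the measured state, which in simulations lowered the threshold by about 70% for Rössler oscillators and up to 99% for Lorenz oscillators [11]. Closest in method to our work is vibrational control [12]. Moreau and Aeyels used it to stabilize constant linear systems by periodic gains [13], and Qin *et al.* applied it to Kuramoto clusters [14]. Astakhov *et al.* studied the synchronization of coupled Chua circuits by high-frequency modulation of the coupling [15].

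To our knowledge, it has not been shown that a state-independent modulation can overcome both bounds for chaotic oscillators on an arbitrary network. In the present work we prove that a single sinusoid does so. We combine the change of variables of vibrational control [12,13] with the principle that fast rotation equalizes damping [16,17]. The new ingredients are a normal form that holds uniformly along chaotic trajectories, an exact cancellation in the Rössler system, and a link schedule that makes the cost polynomial. All results are analytical.

## II. Model and phenomenon

We consider the network

$$
\dot{\mathbf x}_i=\mathbf F(\mathbf x_i)+\varepsilon(t)\sum_{j=1}^N a_{ij}H(\mathbf x_j-\mathbf x_i), \tag{1}
$$

with

$$
\varepsilon(t)=\varepsilon_0+\kappa\omega\cos\omega t. \tag{2}
$$

Here $\mathbf x_i\in\mathbb R^n$, $\mathbf F$ is of class $C^3$, $H=\mathrm{diag}(1,0,\dots,0)$, $\varepsilon_0,\kappa\ge0$ and $\omega>0$. The network is undirected, unweighted and connected. Its Laplacian $L$ has eigenvalues $0=\lambda_1<\lambda_2\le\dots\le\lambda_N$.

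Up to a time shift, the coupling of Ref. [9] is the case $\kappa\omega=\varepsilon_0$. We call the coupling *overmodulated* if $\kappa\omega>\varepsilon_0$. It is then repulsive during part of each period.

Let $K$ be a compact invariant set of the isolated oscillator, and let $J(t)$ be the Jacobian of $\mathbf F$ along a trajectory in $K$. The transverse mode with eigenvalue $\lambda$ obeys

$$
\dot\xi=[J(t)-(\sigma+s\omega\cos\omega t)H]\xi,\qquad \sigma=\varepsilon_0\lambda,\quad s=\kappa\lambda. \tag{3}
$$

The MSF is $\Lambda=\limsup_{t\to\infty}t^{-1}\ln\|\Phi(t,0)\|$, where $\Phi$ is the propagator of Eq. (3).

We say that a linear equation has *uniform rate* $r$ if its propagator obeys $\|\Phi(t,t')\|\le\mathrm{const}\,e^{r(t-t')}$ for all $t\ge t'$ and all trajectories in $K$. We call the network *synchronized* if its transverse linearization has a negative uniform rate. This is stronger than $\Lambda<0$ on typical trajectories, since it also covers the unstable periodic orbits in $K$. When $K$ is an attractor, it implies exponential synchronization of Eq. (1) from all nearby initial states (Sec. III B).

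Our estimates involve the small parameter

$$
\Delta=\frac{(1+|\sigma|)^2}{I_0(s)}+\frac{e^{2s}}{\omega},\qquad I_0(s)=\frac1{2\pi}\int_0^{2\pi}e^{s\sin\phi}\,d\phi. \tag{4}
$$

It is made small by increasing first $s$ and then $\omega$. Unless stated otherwise, constants in $O(\cdot)$ are independent of $\sigma$, $s$, $\omega$, the trajectory and the network.

The main example is the Rössler oscillator,

$$
\dot x=-y-z,\qquad \dot y=x+ay,\qquad \dot z=b+z(x-c), \tag{5}
$$

with $a,b,c>0$. Reference [9] uses $a=b=0.2$ and $c=9$.

**Theorem 1.** *Let $a=b$, and suppose that $\gamma\equiv c-a+a\min_K y>0$.*

*(i) For small $\Delta$, Eq. (3) has uniform rate $\max\{-\sigma/2,-\gamma\}+O(\Delta)$. If $\sigma\le\gamma$, then on every trajectory in $K$,*

$$
\Lambda=-\frac\sigma2+O(\Delta). \tag{6}
$$

*(ii) For each $\sigma_1>0$ there are $\theta_0,\omega_0>0$ such that, if $\kappa=\theta\varepsilon_0$ with $\theta\ge\theta_0$, Eq. (3) has a negative uniform rate throughout*

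$$
\sigma_1\le\sigma\le\frac1{2\theta}\ln\frac{\omega}{\omega_0}. \tag{7}
$$

*(iii) For every connected network and every $\varepsilon_0>0$, there are $\kappa_0,\omega_0$ such that the network is synchronized whenever $\kappa\ge\kappa_0$ and $\omega\ge\omega_0e^{2\kappa\lambda_N}$.*

For the parameters of Ref. [9], the hypothesis says only that $K$ lies in the half-space $y>-44$. The numerically observed chaotic attractor lies well inside it. By Eq. (7), the lower bound can be made as small as desired, and the synchronizability grows at least as $\ln\omega$. No tuning to a characteristic frequency is needed.

The nonnegative sinusoid behaves differently.

**Theorem 2.** *For Eq. (5), let $K$ be any compact invariant set and let $\kappa\omega=\varepsilon_0>0$. Put $\rho=\sigma^{-1}+(\sigma\omega^2)^{-1/3}$. On every trajectory, $\Lambda=a+O(\rho)$ as $\rho\to0$. At fixed $\omega$, as $\sigma\to\infty$,*

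$$
\Lambda=a-\frac{24^{1/6}\,\Gamma(1/6)}{3\sqrt{2\pi}}\;\omega^{-1/3}\sigma^{-2/3}\,[1+o(1)]. \tag{8}
$$

*In particular, the stable region lies in $\sigma\le\mathrm{const}\times\max\{1,\omega^{-2}\}$.*

The divergence of $\beta$ reported in Ref. [9] therefore cannot come from an infinite upper bound. Moreover, at large $\sigma$ every synchronizing frequency is $O(\sigma^{-1/2})$, which proves one side of the scaling observed there. As a rough check, the coefficient in Eq. (8) is about $1.257$, so at $\sigma=10$ the two terms cancel at $\omega\approx2.5$. The boundary quoted in the caption of Fig. 2 of Ref. [9] is $2.32$.

## III. Mechanism analysis

### A. The MSF approach

Write $\xi=(u,v)$, where $u$ is the coupled component, and split the Jacobian accordingly:

$$
J=\begin{pmatrix}A&B\\ C&D\end{pmatrix},\qquad \mu\equiv-BC.
$$

Here $A$ is a scalar, $B$ a row and $C$ a column. We assume that $\mu>0$ on $K$. This means that the net feedback from $u$ through the other variables and back to $u$ is negative.

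With dots denoting derivatives along the trajectory, define

$$
\psi=A-\frac{(\dot B+BD)C}{\mu}, \tag{9}
$$

and the *residual equation*

$$
\dot v=\Big[D+\frac{C(\dot B+BD)}{\mu}\Big]v,\qquad Bv=0. \tag{10}
$$

This equation preserves the constraint $Bv=0$. In control theory it is called the zero dynamics of the system with matrix $D$, input $C$ and output $B$.

Let the columns of $Q(t)$ be an orthonormal frame of $\ker B$, transported by $\dot Q=-B^T\dot BQ/|B|^2$. The transport preserves $BQ=0$ and $Q^TQ=I$, and $\dot Q$ and $\ddot Q$ are bounded. With $v=Q\eta$, we write Eq. (10) as $\dot\eta=Z(t)\eta$. For $n=2$ there is no variable $\eta$.

**Lemma.** *Let $\mu>0$ on $K$ and let $\Delta$ be small. There is a linear change of variables $\xi\mapsto Y=(P,\eta)\in\mathbb R^2\times\mathbb R^{n-2}$ that takes Eq. (3) to*

$$
\dot Y=\left[\begin{pmatrix}\frac12(\psi-\sigma)I+G\sqrt\mu\,R&0\\0&Z\end{pmatrix}+E(t)\right]Y,\qquad \|E\|=O(\Delta), \tag{11}
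$$

*where $G=I_0(s)$ and $R=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. The change of variables and its inverse have norm $O(e^s)$ at all times.*

*Proof.* We use the following identity twice. If $\dot\xi=U\xi$ and $\xi=(I+W)\tilde\xi$, then for any matrix $\bar U$,

$$
\dot{\tilde\xi}=\big[\bar U+(I+W)^{-1}(U-\bar U+UW-W\bar U-\dot W)\big]\tilde\xi. \tag{12}
$$

*Step 1: averaging over the modulation.* The substitution $u=e^{-s\sin\omega t}\tilde u$ removes the large term from Eq. (3). The resulting matrix and its average over the modulation are

$$
U=\begin{pmatrix}A-\sigma&e^{s\sin\omega t}B\\ e^{-s\sin\omega t}C&D\end{pmatrix},\qquad
\bar U=\begin{pmatrix}A-\sigma&GB\\ GC&D\end{pmatrix}. \tag{13}
$$

The functions $g_\pm(t)=\int_0^t(e^{\pm s\sin\omega t'}-G)\,dt'$ are periodic and satisfy $|g_\pm|\le2\pi G/\omega$. Take

$$
W=\begin{pmatrix}0&g_+B\\ g_-C&0\end{pmatrix}.
$$

The only nonzero blocks of $U-\bar U-\dot W$ are then $-g_+\dot B$ and $-g_-\dot C$. For $\Delta\le1$ we have $1+|\sigma|\le G\le e^s$. Hence $U$ and $\bar U$ are $O(e^s)$, while $W=O(e^s/\omega)$. By Eq. (12), the new matrix is $\bar U+O(e^{2s}/\omega)$.

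*Step 2: isolating the rotation.* For the system with matrix $\bar U$, drop the tildes and set

$$
P_1=\mu^{1/4}u,\qquad P_2=-\mu^{-1/4}Bv,\qquad v=\mu^{-3/4}CP_2+Q\eta.
$$

This transformation and its inverse are bounded, and neither involves $G$ or $\sigma$. Differentiating and using $BC=-\mu$ gives

$$
\dot P_1=-G\sqrt\mu\,P_2+\Big(A-\sigma+\frac{\dot\mu}{4\mu}\Big)P_1,
$$

$$
\dot P_2=G\sqrt\mu\,P_1-\Big(\frac{\dot\mu}{4\mu}+\frac{(\dot B+BD)C}{\mu}\Big)P_2-\mu^{-1/4}(\dot B+BD)Q\eta.
$$

In the derivative of $Q\eta=v-\mu^{-3/4}CP_2$, the terms containing $G$ cancel. The terms containing $\eta$ are those of Eq. (10).

The matrix of the system is therefore $G\sqrt\mu\,S+M$, where $S=\mathrm{diag}(R,0)$ and both $M$ and $\dot M$ are $O(1+|\sigma|)$. The upper left $2\times2$ block of $M$ is diagonal with trace $\psi-\sigma$, and the lower right block is $Z$.

*Step 3: averaging over the rotation.* Let $M_\phi=e^{-\phi S}Me^{\phi S}$, and define

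$$
\bar M=\frac1{2\pi}\int_0^{2\pi}M_\phi\,d\phi=\mathrm{diag}\Big(\frac{\psi-\sigma}2I,\;Z\Big),\qquad
X=\frac1{2\pi}\int_0^{2\pi}\phi M_\phi\,d\phi.
$$

Since $\partial_\phi M_\phi=M_\phi S-SM_\phi$, integration by parts gives $XS-SX=M-\bar M$.

Apply Eq. (12) with $U=G\sqrt\mu\,S+M$, $\bar U=G\sqrt\mu\,S+\bar M$ and $W=X/(G\sqrt\mu)$. The leading terms cancel, and the remainder is

$$
(I+W)^{-1}(MW-W\bar M-\dot W)=O\big((1+|\sigma|)^2/G\big).
$$

Steps 2 and 3 only conjugate the remainder of Step 1 by matrices that are $O(1)$ together with their inverses. The total remainder is thus $O(\Delta)$. ∎

Equation (13) displays the mechanism. A strong static coupling pins $u$ near zero, and so closes the channel through which errors in $v$ are damped. Overmodulation multiplies the transfer in both directions by $I_0(s)$, at no change in the mean coupling. Negative feedback turns this transfer into a fast rotation, which spreads the damping evenly over a plane.

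### B. The FLE approach

We now bound the finite-time Lyapunov exponents (FLEs) of Eq. (11). Let $\Psi$ be the propagator of $\dot\eta=Z\eta$. When $E=0$, the rotation preserves lengths, and the propagator has norm

$$
\|\Phi_0(t,t')\|=\max\Big\{\exp\Big[\frac12\int_{t'}^t(\psi-\sigma)\,dt''\Big],\ \|\Psi(t,t')\|\Big\}. \tag{14}
$$

This norm does not depend on $G$.

**Theorem 3.** *Let $\mu>0$ on $K$.*

*(i) Let $\sigma_*$ be a uniform rate of the scalar equation $\dot p=\psi p$, and $\zeta_*$ a uniform rate of Eq. (10), with $\zeta_*=-\infty$ if $n=2$. For small $\Delta$, Eq. (3) has uniform rate*

$$
\max\{(\sigma_*-\sigma)/2,\ \zeta_*\}+O(\Delta). \tag{15}
$$

*If $\zeta_*<0$, every connected network with $\varepsilon_0\lambda_2>\sigma_*$ is synchronized by taking first $\kappa$ and then $\omega$ large enough.*

*(ii) Let $\langle\cdot\rangle$ be the average over an ergodic measure on $K$, and $\Lambda_Z$ the largest Lyapunov exponent of Eq. (10). At fixed $\sigma$, on almost every trajectory,*

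$$
\Lambda\le\max\{(\langle\psi\rangle-\sigma)/2,\ \Lambda_Z\}+o(1)\qquad(\Delta\to0). \tag{16}
$$

*Proof.* The change of variables in the Lemma preserves uniform rates and Lyapunov exponents, so we work with Eq. (11).

(i) Let $r$ be the maximum in Eq. (15). By Eq. (14), $\|\Phi_0(t,t')\|\le c_0e^{r(t-t')}$, with $c_0$ independent of $\sigma$ and $G$. Variation of constants gives

$$
e^{-rt}|Y(t)|\le c_0e^{-rt'}|Y(t')|+c_0\sup\|E\|\int_{t'}^te^{-rt''}|Y(t'')|\,dt''.
$$

Gronwall's inequality yields the uniform rate $r+c_0\sup\|E\|$. A network has finitely many transverse modes, and $\Delta$ can be made small for all of them at once.

(ii) Fix a window length $\tau$, and let $\phi_\tau(\mathbf x)$ be the norm (14) over a window that starts at $\mathbf x$. Variation of constants shows that the true propagator over this window has norm at most $\phi_\tau(\mathbf x)+c_\tau\Delta$, where $c_\tau$ depends on $\tau$ and $\sigma$.

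Cut a long trajectory into windows, add the logarithms of these bounds, and average over the position of the first cut. Birkhoff's theorem gives

$$
\Lambda\le\tau^{-1}\langle\ln(\phi_\tau+c_\tau\Delta)\rangle.
$$

Let $\Delta\to0$ and then $\tau\to\infty$. By the subadditive ergodic theorem, $\tau^{-1}\langle\ln\phi_\tau\rangle$ tends to the maximum in Eq. (16). ∎

To apply this to the Rössler oscillator, we first show that $z>0$ on every compact invariant set. The plane $z=0$ is crossed only upward, because $\dot z=b$ there. If $K$ contained a point with $z\le0$, the backward limit set of that point would be a compact invariant set in $z\le0$, and hence in $z<0$. Averaging $\dot x$, $\dot y$ and $d\ln|z|/dt$ over an invariant measure on this set would give

$$
\langle x\rangle=a\langle z\rangle,\qquad \langle b/z\rangle+a\langle z\rangle-c=0.
$$

This is impossible, since all three terms in the last equation are negative.

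*Proof of Theorem 1.* For Eq. (5),

$$
A=0,\qquad B=(-1,-1),\qquad C=(1,z)^T,\qquad D=\mathrm{diag}(a,x-c).
$$

Thus $\mu=1+z>1$, and $\ker B$ is spanned by the constant vector $(1,-1)^T$. Equations (9) and (10) give

$$
\psi=\frac{a+z(x-c)}{1+z}=\frac{a-b}{1+z}+\frac{d}{dt}\ln(1+z),\qquad Z=a+x-c-\psi. \tag{17}
$$

For $a=b$, the function $\psi$ is a total derivative. The chaotic stretching in the rotating plane therefore cancels exactly. Using $x=\dot y-ay$, we also have

$$
Z=a-c-ay+\frac d{dt}(y-\ln\mu).
$$

Replace $P$ by $\mu^{-1/2}P$ and $\eta$ by $\mu e^{-y}\eta$. Both factors are bounded above and away from zero on $K$. The two blocks of Eq. (11) become

$$
-\frac\sigma2I+G\sqrt\mu\,R\qquad\text{and}\qquad a-c-ay\le-\gamma,
$$

and the remainder has norm at most some $E_0=O(\Delta)$. Hence

$$
\frac{d|Y|}{dt}\le\big(\max\{-\sigma/2,-\gamma\}+E_0\big)|Y|,
$$

which is the upper bound in (i).

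For the lower bound, let $\sigma\le\gamma$ and consider the cone $|\eta|\le|P|$. In this cone,

$$
\frac{d|P|}{dt}\ge\Big(-\frac\sigma2-2E_0\Big)|P|.
$$

On its boundary, $d|\eta|/dt\le(-\gamma+2E_0)|P|$. The cone is therefore forward invariant when $8E_0<\gamma$. Solutions inside it grow at a rate of at least $-\sigma/2-2E_0$, which proves Eq. (6).

For (ii), choose $\Delta_1>0$ so small that (i) gives a negative rate whenever $\sigma\ge\sigma_1$ and $\Delta\le\Delta_1$. We have $s=\theta\sigma$ and $I_0(s)\ge s^2/4$. For $\sigma\ge\sigma_1$, the first term of Eq. (4) is thus at most $4(1+1/\sigma_1)^2/\theta^2$, which is below $\Delta_1/2$ for large $\theta$. With $\omega_0=2/\Delta_1$, the second term is at most $\Delta_1/2$ on the interval (7).

Part (iii) follows from (ii) with $\sigma_1=\varepsilon_0\lambda_2$. ∎

We next pass to the nonlinear network. Suppose that the network is synchronized and that $K$ is an attractor, meaning that it is asymptotically stable. Describe the network by its mean state $\bar{\mathbf x}$ and the deviations $\mathbf e$ from the mean. Choose a multiple $\tau$ of the coupling period such that the transverse propagator over $[0,\tau]$ has norm at most $1/4$ at every point of $K$.

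A small sublevel set $V$ of a Lyapunov function for $K$ is mapped into its own interior by the time-$\tau$ flow of $\mathbf F$. The time-$\tau$ map of the network is $C^1$ and preserves $\mathbf e=0$. For small enough $V$ and $\delta$, it therefore maps $\{\bar{\mathbf x}\in V,\ |\mathbf e|\le\delta\}$ into itself and at least halves $|\mathbf e|$. All states in this neighborhood synchronize exponentially.

### C. The nonnegative sinusoid

*Proof of Theorem 2.* Put $k(t)=\sigma(1+\cos\omega t)$. In the scalar variables $(u,v,w)=(\delta x,\delta y,\delta z/z)$, Eq. (3) becomes

$$
\dot u=-v-zw-ku,\qquad \dot v=u+av,\qquad \dot w=u-(b/z)w.
$$

The ratios $p=u/v$ and $q=w/v$ satisfy

$$
\dot p=-1-kp-(zq+ap+p^2),\qquad \dot q=p-(a+b/z+p)q, \tag{18}
$$

and $\dot v/v=a+p$. We compare $-p$ with the positive periodic solution of $\dot h=1-kh$,

$$
h(t)=\int_0^\infty\exp\Big[-\int_{t-\tau}^tk\,dt'\Big]d\tau.
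$$

For $\phi\ge0$ we have $\phi-|\sin\phi|\ge\min\{\phi,\phi^3\}/7$. This follows from the Taylor series for $\phi\le1$, and from $|\sin\phi|\le\phi\sin1$ for $\phi\ge1$. Therefore

$$
\int_{t-\tau}^tk\,dt'=\sigma\tau+\frac{2\sigma}\omega\sin\frac{\omega\tau}2\cos\Big(\omega t-\frac{\omega\tau}2\Big)\ge\frac\sigma7\min\Big\{\tau,\frac{\omega^2\tau^3}4\Big\}. \tag{19}
$$

It follows that $h\le\int_0^\infty(e^{-\sigma\tau/7}+e^{-\sigma\omega^2\tau^3/28})\,d\tau\le7\rho$.

Let $c_1=28\max_Kz/a+22a$, and take $\rho$ so small that $c_1\rho\le1$ and $14\rho\le a/2$. We claim that the region

$$
|p+h|\le c_1\rho h,\qquad |q|\le28\rho/a \tag{20}
$$

is forward invariant. Inside it, $|p|\le14\rho$ and $|zq+ap+p^2|<c_1\rho$. The functions $f_\pm=c_1\rho h\pm(p+h)$ thus obey $\dot f_\pm>-kf_\pm$ and cannot become negative. Also, $a+b/z+p>a/2$, so $|q|$ decreases wherever $|q|=28\rho/a$. This proves the claim.

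The initial perturbations satisfying Eq. (20) form a cone with nonempty interior, so they include a basis of $\mathbb R^3$. For each of them, $|\xi|$ is comparable to $|v|$. Hence

$$
\Lambda=a-[1+O(\rho)]\,\bar h,
$$

where $\bar h\le7\rho$ is the period average of $h$. This gives $\Lambda=a+O(\rho)$ and the bound on the stable region.

Averaging over $t$ with the help of Eq. (19),

$$
\bar h=\int_0^\infty e^{-\sigma\tau}I_0\Big(\frac{2\sigma}\omega\sin\frac{\omega\tau}2\Big)d\tau.
$$

Fix $\omega$ and let $\sigma\to\infty$. By Eq. (19), the range $\tau>2/\omega$ contributes an exponentially small amount. For $\tau\le2/\omega$, the bound $I_0(x)\le\mathrm{const}\,e^x/\sqrt x$ shows that the integrand is at most $\mathrm{const}\,(\sigma\tau)^{-1/2}e^{-\sigma\omega^2\tau^3/28}$.

Rescale $\tau$ by $(\sigma\omega^2)^{-1/3}$ and use $I_0(x)\sim e^x/\sqrt{2\pi x}$. Dominated convergence gives

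$$
\bar h\sim\int_0^\infty\frac{e^{-\sigma\omega^2\tau^3/24}}{\sqrt{2\pi\sigma\tau}}\,d\tau
=\frac{24^{1/6}\,\Gamma(1/6)}{3\sqrt{2\pi}}\,\omega^{-1/3}\sigma^{-2/3},
$$

which proves Eq. (8). ∎

### D. Staggered coupling

The frequency required in Theorem 1 is exponential in the eigenratio, because the factor $I_0(\kappa\lambda)$ varies exponentially across the spectrum. We can make this factor an affine function of $\lambda$ by activating the links in turn.

Color the links with $\chi\le N$ colors so that links sharing a node have different colors. For example, give the link $\{i,j\}$ the color $i+j$ modulo $N$. During the period $2\pi m\le\omega t<2\pi(m+1)$, activate only the links of color $m$ modulo $\chi$, with strength $\chi\varepsilon_0+\kappa\omega\cos\omega t$. Every link still has mean strength $\varepsilon_0$. Define

$$
G_i=1+\frac{I_0(2\kappa)-1}{2\chi}\lambda_i,\qquad
\Delta'=\max_{i\ge2}\frac{(1+\varepsilon_0\lambda_i)^2}{G_i}+\frac{\chi(e^{2\kappa}+\chi\varepsilon_0)^2}{\omega}. \tag{21}
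$$

**Theorem 4.** *In the setting of Theorem 3(i), and for small $\Delta'$, the staggered network has uniform transverse rate*

$$
\max\{(\sigma_*-\varepsilon_0\lambda_2)/2,\ \zeta_*\}+O(\Delta').
$$

*For the Rössler oscillators of Theorem 1 and any fixed $\varepsilon_0>0$, every connected network of $N$ nodes is synchronized with $\kappa=O(\ln N)$ and with $\omega$ bounded by a polynomial in $N$. The constants in these two bounds may depend on $\varepsilon_0$.*

*Proof.* Let $L_m$ be the Laplacian of the active links. These links are disjoint, so $L_m^2=2L_m$ and

$$
T_\pm\equiv e^{\pm\kappa\sin(\omega t)L_m}=I+\tfrac12\big(e^{\pm2\kappa\sin\omega t}-1\big)L_m.
$$

Both matrices equal $I$ at the switching times, and both preserve the transverse subspace. Collect the perturbations of all nodes into vectors $\mathbf u$ and $\mathbf v$, and put $\mathbf u=T_-\tilde{\mathbf u}$. Then

$$
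\dot{\tilde{\mathbf u}}=(AI-\chi\varepsilon_0L_m)\tilde{\mathbf u}+(T_+\otimes B)\mathbf v,\qquad
\dot{\mathbf v}=(T_-\otimes C)\tilde{\mathbf u}+(I\otimes D)\mathbf v.
$$

The matrices $\chi\varepsilon_0L_m$ and $T_\pm$ have period $2\pi\chi/\omega$ and norm $O(\ell)$, where $\ell=e^{2\kappa}+\chi\varepsilon_0$. Their averages are $\varepsilon_0L$ and $I+[I_0(2\kappa)-1]L/(2\chi)$, respectively. Build $W$ from the integrals of their zero-mean parts, as in Step 1. Then $W=O(\chi\ell/\omega)$, and Eq. (12) leaves a remainder $O(\chi\ell^2/\omega)$.

In an orthonormal eigenbasis of $L$, the averaged system splits into copies of $\bar U$ from Eq. (13), with $\sigma=\varepsilon_0\lambda_i$ and $G=G_i$. Steps 2 and 3 apply to each copy. The norm of a block-diagonal matrix is the largest norm of its blocks, so the constants do not grow with $N$. The Gronwall argument of Theorem 3 now gives the stated rate.

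For the Rössler oscillator, we may take $\sigma_*=0$ and $\zeta_*=-\gamma$. Every connected network has $\lambda_N\le N$ and $\lambda_2\ge4/N^2$ [18]. It therefore suffices that $\Delta'$ be a small multiple of $N^{-2}$. The first term in Eq. (21) meets this requirement if $I_0(2\kappa)$ is a large multiple of $N^7$. Since $I_0(2\kappa)\ge e^\kappa/3$, this needs only $\kappa=O(\ln N)$. The second term then meets it at a polynomial frequency. ∎

The nonlinear argument of Sec. III B applies to the staggered network without change.

### E. Other oscillators

If $\sigma_*<0$ and $\zeta_*<0$, Theorem 3 allows $\varepsilon_0=0$. The network then synchronizes although its time average has no links at all.

*Planar oscillators.* For $n=2$, Eq. (9) reads $\psi=\operatorname{div}\mathbf F+d\ln|B|/dt$. On a limit cycle with $\mu>0$, Theorem 3 gives

$$
\Lambda\le\tfrac12\big(\langle\operatorname{div}\mathbf F\rangle-\sigma\big)+O(\Delta).
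$$

Liouville's formula gives $\Lambda\ge\frac12(\langle\operatorname{div}\mathbf F\rangle-\sigma)$ for every periodic waveform of mean $\sigma$. The sinusoid is thus asymptotically optimal among all such waveforms. A linearly stable cycle has $\langle\operatorname{div}\mathbf F\rangle<0$, so zero mean coupling suffices. An example is the FitzHugh–Nagumo oscillator, for which $\mu$ is a positive constant whichever variable is coupled.

*Chua circuits.* Let

$$
\dot x=\alpha_1[y-f(x)],\qquad \dot y=x-y+z,\qquad \dot z=-\alpha_2y,
$$

with $f$ smooth and $\alpha_1,\alpha_2>0$. For coupling through $z$, we find $\mu=\alpha_2$, $\psi=-1$ and $Z=-\alpha_1f'(x)$. By Eq. (16), zero mean coupling can make all transverse exponents of any connected network negative, provided that $\langle f'\rangle>0$.

*Lorenz oscillators.* Reference [9] also considers

$$
\dot x=10(y-x),\qquad \dot y=28x-y-xz,\qquad \dot z=xy-8z/3,
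$$

with $H(x,y,z)^T=(0,x,0)^T$. This $H$ is nilpotent and falls outside Theorem 3, but Step 1 adapts directly.

Put $g=s\sin\omega t$ and $\xi=(I-gH)\tilde\xi$. Since $H^2=0$ and $HJH=10H$, the new matrix is

$$
J+g(HJ-JH)-(\sigma+10g^2)H.
$$

At fixed $\sigma$ and $s$, Eq. (12) reduces it to $J-\Sigma H+O(1/\omega)$, where $\Sigma=\sigma+5s^2$. Let $(u,v,w)$ now denote the three components of the averaged system, and put $\mathcal V=\Sigma u^2/10+v^2+w^2$. Then

$$
\tfrac12\dot{\mathcal V}=-\Sigma u^2+(28-z)uv+yuw-v^2-\tfrac83w^2.
$$

If $\Sigma>\max_K[y^2+(z-28)^2]$, the cross terms are at most $(\Sigma u^2+v^2+w^2)/2$, so $\dot{\mathcal V}\le-\mathcal V$. The uniform rate is $-1/2+O(1/\omega)$. Every connected Lorenz network is therefore synchronized at $\varepsilon_0=0$ by taking first $\kappa$ and then $\omega$ large.

## IV. Discussions and conclusion

The results above change what periodic coupling is known to achieve. In Ref. [9] the gain comes from the upper bound and is concentrated near particular frequencies. Theorem 2 shows that, for that waveform, the upper bound stays below a constant for all $\omega\ge1$. With overmodulation it grows without limit, and the lower bound can be brought arbitrarily close to zero. Unlike Refs. [7,11], the scheme does not adjust the coupling strength according to the state. Unlike Ref. [8], the analysis keeps the full variational equation. There is no conflict with the fast-switching theory [4,5], because the amplitude here grows with the frequency.

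The results have three limitations. First, only the mean coupling is small. The amplitude is large and the links must be able to repel, so we claim no saving of energy. Second, the stability is local. Errors can be strongly magnified within a period, and we have not estimated the basin of attraction. Staggering reduces the bound on this magnification to a polynomial in $N$. Third, the interval (7) is finite for each waveform. We have not proved that one nonnegative on-off waveform gives an unbounded stable region for the full Rössler system, as the simulations of Ref. [6] indicate.

In summary, fast overmodulation converts negative feedback inside an oscillator into a rapid rotation of the synchronization error. For the standard Rössler oscillator, the chaotic stretching in the plane of rotation averages exactly to zero. Any positive mean coupling then suffices to synchronize any connected network, and staggering the links achieves this at polynomial frequency and amplitude.
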